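# Almost everywhere efficiency of maximum likelihood in Gaussian covariance models under fixed and mixed domain asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider maximum likelihood (ML) estimation in a general Gaussian covariance model whose trend may be misspecified or of growing dimension. Suppose that the covariance depends smoothly on its parameters, that some of them are identified at a polynomial rate, however slow, and that the others perturb it only weakly. We prove that, at almost every parameter value, the ML estimator of any smooth function of the former with nonvanishing gradient is asymptotically normal and efficient, and Wilks' theorem holds. Neither the convergence rates nor an asymptotic formula for the Fisher information need be known. The exceptional set cannot be removed. For stationary fields observed at scattered sites in a fixed or growing domain, with or without measurement error, the hypotheses reduce to conditions on the spectral density. They cover non-leading microergodic parameters, sums of Matérn fields of unknown smoothness, and a stochastic heat equation.

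## 1. Introduction

The covariance of a Gaussian process is commonly fitted by maximum likelihood (ML) and reported with standard errors computed from the Fisher information. When the sampling sites stay apart and the domain grows, general theorems support this practice (Mardia and Marshall [14], Bachoc [2]). When the sites become dense, it has been justified largely one model at a time. Ying [24] treated the Ornstein–Uhlenbeck (OU) process on a fixed interval, and Chen, Simpson and Ying [6] added measurement error. Chang, Huang and Ing [5] let the interval grow like $n^\delta$. They found that the three covariance parameters carry information of orders $n$, $n^{(1+\delta)/2}$ and $n^\delta$, and determined how much trend misspecification each can tolerate. For Matérn fields on a bounded domain in dimension at most three, only one combination of variance and range is estimable (Zhang [26]). Its ML estimator is studied in [8, 12, 20].

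Recent work covers the coefficient and exponent of the leading spectral term on regular grids (Simas and Wallin [17]), the Gaussian kernel (Qaqish, Banerjee and Li [16]), and the isotropic Matérn model with measurement error (Qaqish et al., as reported in [4]). Castruccio [4] identified the estimable parameters of models with a power-law spectral expansion and constructed moment estimators for them. He leaves open how ML behaves for the non-leading coefficients outside the Matérn model. The general theorems of Sweeting [19] and, for arrays of stationary time series, Chong and Mies [7] require a normalization under which the information matrix converges. Finding it and proving the convergence is usually the hard, model-specific part of the work.

In this article we show that this part can be bypassed. Let $Z\in\mathbb R^n$ be Gaussian with mean $\mu_0$ and covariance $\Sigma_n(\theta_0)$, where $\Sigma_n(\theta)$ is a given family of positive definite matrices. The main example is
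$$Z_i=\mu_0(s_i)+\eta(s_i)+\epsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
with a centered Gaussian field $\eta$ and measurement errors $\epsilon_i$, but no spatial structure is used before Theorem 2.3. Write $\theta=(\phi,\lambda)\in\Theta=\Phi\times\Lambda$, where $\Phi\subset\mathbb R^r$ and $\Lambda$ are compact boxes with nonempty interior. The vector $\phi$ is to be estimated. The vector $\lambda$, which may be absent, collects parameters such as the Matérn range on a bounded planar domain.

The trend is fitted by $X\beta$, where $X$ is a nonrandom matrix of full rank with $p_n\ge0$ columns. The true trend need not have this form. The profile log-likelihood is
$$\ell(\theta)=-\tfrac n2\log2\pi-\tfrac12\log\det\Sigma_n(\theta)-\tfrac12\min_\beta\,(Z-X\beta)^\top\Sigma_n^{-1}(\theta)(Z-X\beta).\tag{1.2}$$
Let $\hat\theta=(\hat\phi,\hat\lambda)$ be any measurable global maximizer of $\ell$ over $\Phi\times\Lambda'$, where $\Lambda'\subset\Lambda$ is nonempty and closed. Taking $\Lambda'=\Lambda$ gives the full ML estimator, but $\Lambda'$ need not contain $\lambda_0$. In the spirit of [5], we measure the misspecification and complexity of the trend by
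$$R_n=1+p_n+\min_\beta\,(\mu_0-X\beta)^\top\Sigma_n^{-1}(\theta_0)(\mu_0-X\beta).$$

For $\Sigma=\Sigma_n(\theta)$ and $\Sigma'=\Sigma_n(\theta')$, minus the logarithm of the Hellinger affinity of the two centered Gaussian laws is
$$B_n(\theta,\theta')=\tfrac12\log\det\tfrac{\Sigma+\Sigma'}2-\tfrac14\log\det\Sigma-\tfrac14\log\det\Sigma'.\tag{1.3}$$
Let $\|\cdot\|_q$ be the Schatten norm, so that $\|\cdot\|_\infty$ is the operator norm. The symbol $n^{o(1)}$ denotes a bound that is $O(n^\varepsilon)$ for every $\varepsilon>0$, uniformly in the parameters. We use three conditions.

**(C1)** $\Sigma_n$ is infinitely differentiable on $\Theta$, and $\|\Sigma^{-1/2}(\partial^\alpha\Sigma)\Sigma^{-1/2}\|_\infty=n^{o(1)}$ for every multi-index $\alpha$.

**(C2)** There are $\gamma,b>0$ such that, for large $n$, $B_n(\theta,\theta')\ge n^\gamma$ whenever $|\phi-\phi'|\ge n^{-b}$.

**(C3)** For some $q\in[1,2)$, $\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_q=n^{o(1)}$ whenever $\phi=\phi'$.

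Condition (C2) asks only that $\phi$ be learnable at some polynomial rate. By the Cauchy–Schwarz inequality, it holds as soon as one estimator, however crude, has error below $n^{-b}/2$ with probability at least $1-\exp(-n^{\gamma'})$ under every centered law in the model, for some $\gamma'>\gamma$. Condition (C3) is void when $\lambda$ is absent. It is a variant of the Feldman–Hájek criterion for equivalence of Gaussian measures, in which $q=2$.

Let $\mathcal I_n(\theta)=\big(\tfrac12\operatorname{tr}(\Sigma^{-1}\partial_{\phi_i}\Sigma\,\Sigma^{-1}\partial_{\phi_j}\Sigma)\big)_{i,j\le r}$ be the Fisher information for $\phi$. Let $\psi:\Phi\to\mathbb R$ be infinitely differentiable with nonvanishing gradient, for instance a coordinate, and put
$$v_n(\theta)=\nabla\psi(\phi)^\top\mathcal I_n^{-1}(\theta)\nabla\psi(\phi).$$
The samples are *nested* if $\Sigma_n(\theta)$ is the leading submatrix of $\Sigma_{n+1}(\theta)$, as happens when the sites form one infinite sequence.

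**Theorem 1.1.** *Assume (C1)–(C3) and $R_n=O(n^\xi)$ for some $\xi\ge0$.*

*(i) If $\xi<\gamma$, then $P(|\hat\phi-\phi_0|<n^{-b})\to1$ for every $\theta_0$.*

*(ii) Suppose the samples are nested and $\xi\le\gamma/2$. For every $\lambda_0$ and Lebesgue almost every $\phi_0$,*
$$\frac{\psi(\hat\phi)-\psi(\phi_0)}{v_n(\theta_0)^{1/2}}\xrightarrow{d}N(0,1),\qquad\frac{v_n(\hat\theta)}{v_n(\theta_0)}\xrightarrow{p}1,\tag{1.4}$$
$$2\Big\{\ell(\hat\theta)-\max_{\lambda\in\Lambda'}\ell(\phi_0,\lambda)\Big\}\xrightarrow{d}\chi^2_r,\tag{1.5}$$
*and $\psi(\hat\phi)$ is asymptotically efficient. The null set does not depend on the trend or on $\Lambda'$.*

Thus the usual standard errors and likelihood ratio regions are valid, whatever the rates of convergence turn out to be. The difficulty is that the eigenvalues of $\mathcal I_n$ diverge at different rates while its eigenvectors turn with $\theta$. The log-likelihood is then far from quadratic in $\phi$, and $\mathcal I_n^{1/2}(\hat\phi-\phi_0)$ need not even be tight.

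Our argument is geometric. The precision matrices form an $r$-dimensional surface, and likelihood theory holds where this surface is flat on the scale of the sampling error. On a cube of side $n^{-b/2}$, the surface agrees, up to a negligible error, with a polynomial surface of bounded degree. Markov's inequality for polynomials then shows that its tangent planes can turn quickly only where a volume element is unusually small. Remez's inequality shows that such points are rare. An elimination argument excludes a second sheet of the surface near the true point.

Several ingredients come from elsewhere. The role of curvature goes back to Efron [9]; see also Andrews and Mikusheva [1]. Polynomial approximation of smooth maps on small cubes is Yomdin's method [25]. Results asserting that limit experiments are well behaved almost everywhere appear in Le Cam and Yang [13]. The elimination step is akin to the univalence theorems of Gale and Nikaido [10]. Our global likelihood bound follows the Hellinger method (see Wong and Shen [23]), and we bound suprema by integral norms as in [5].

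Section 2 gives an explicit criterion for the good parameter values, treats samples that are not nested, and verifies (C1)–(C3) for stationary fields. Section 3 contains counterexamples, and Section 4 the proofs. Our results have two limits of scope. The variance is expressed through the exact Fisher information, not in closed form. Parameters that are estimable only at a logarithmic rate, such as the Matérn range on a bounded domain in $\mathbb R^4$, are not covered.

## 2. Central limit theorems and rates of convergence

Fix $\lambda_0$ and $\psi$, and put $J_n(\phi)=I+\mathcal I_n(\phi,\lambda_0)$. For $1\le j\le r$, let $m_{j,n}(\phi)$ be the sum of the principal $j\times j$ minors of $J_n(\phi)$. Let $m_{0,n}=\det J_n\cdot\nabla\psi^\top J_n^{-1}\nabla\psi$.

**Definition 2.1.** The point $\phi_0$ is *regular at stage $n$* if the cube $\{|\phi-\phi_0|_\infty\le n^{-b/2}\}$ lies in $\Phi$ and, on this cube,
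$$m_{j,n}(\phi)\le n^{b/2}\,m_{j,n}(\phi_0),\qquad j=0,\dots,r.$$

Only crude orders of magnitude matter here. If each $\log m_{j,n}/\log n$ converges uniformly near an interior point $\phi_0$ to a continuous function, then $\phi_0$ is regular at all large stages. In the next theorem $\phi_0$ may depend on $n$, and $v_n=v_n(\theta_0)$.

**Theorem 2.1.** *Assume (C1)–(C3) and $R_n=O(n^\xi)$ with $0\le\xi<\gamma$. Suppose $\phi_0$ is regular at all large stages.*

*(i) $\psi(\hat\phi)-\psi(\phi_0)=O_p\big(v_n^{1/2}\max\{1,n^{\xi-\gamma/2}\}\big)$.*

*(ii) If $\xi\le\gamma/2$, then (1.4) and (1.5) hold, and*
$$\psi(\hat\phi)-\psi(\phi_0)=\nabla\psi(\phi_0)^\top\mathcal I_n^{-1}(\theta_0)\,\dot\ell_n+o_p(v_n^{1/2}),\tag{2.1}$$
*where $\dot\ell_n$ is the score for $\phi$ at $\theta_0$ in the model in which $\mu_0$ and $\lambda_0$ are known.*

*(iii) For any estimators $\tilde\psi_n$, even ones that use $\mu_0$ and $\lambda_0$, and any bounded, continuous, nondecreasing $w:[0,\infty)\to[0,\infty)$,*
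$$\liminf_{n\to\infty}\ \sup_{|\phi-\phi_0|\le n^{-b}}E_{\phi,\lambda_0}\,w\big(v_n^{-1/2}|\tilde\psi_n-\psi(\phi)|\big)\ge E\,w(|N(0,1)|).$$

Efficiency in Theorem 1.1 means (2.1) together with (iii). The next theorem shows that regularity is automatic at most points.

**Theorem 2.2.** *Assume (C1). There is $c>0$ such that the points that are not regular at stage $n$ have Lebesgue measure $O(n^{-c})$. If the samples are nested, almost every $\phi_0$ is regular at all large stages.*

For arbitrary triangular arrays, the conclusions of Theorem 2.1 therefore hold uniformly outside sets of measure $O(n^{-c})$.

We turn to model (1.1). Let $\eta$ be stationary on $\mathbb R^d$, with covariance $K(s)=\int e^{i\omega^\top s}f(\omega)\,d\omega$ and spectral density $f=f_{\vartheta,\lambda}$. We allow two cases. In the first, the $\epsilon_i$ are independent $N(0,\tau^2)$ variables, independent of $\eta$, with $\tau^2$ bounded away from zero, and $\phi=(\tau^2,\vartheta)$. In the second there is no measurement error and $\phi=\vartheta$. We assume the following for some $a\in(0,1]$ and $A\ge1$.

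**(F)** The density $f$ is smooth. Uniformly in the parameters and in $\omega$, and for every $\alpha$,
$$A^{-1}(1+|\omega|)^{-A}\le f\le A,\qquad\int(1+|\omega|)^af\,d\omega\le A,$$
$$|\partial_\theta^\alpha f|\le C_\alpha f\,\{\log(2+|\omega|)\}^{C_\alpha},\qquad|\partial_\omega^\alpha f|\le C_\alpha f\,(1+|\omega|)^{-a|\alpha|}.$$

**(D)** For some $\delta\ge0$ and all large $n$, there is a cube $\mathcal D_n$ of volume at least $n^\delta/A$, each point of which is within $n^{-a}$ of a site. If $\delta=0$, all sites lie in a fixed bounded set. If there is no measurement error, the sites are at least $n^{-A}$ apart.

Condition (D) allows clusters and large gaps. It holds for the design of [5]. With $\delta=0$, it holds almost surely for independent sites drawn from a bounded, compactly supported density that is bounded below on some cube. Write $f'=f_{\vartheta',\lambda'}$.

**Theorem 2.3.** *Assume (F) and (D). Then (C1) holds, and so do the following.*

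*(a) Let $\delta>0$ and let $\lambda$ be absent. Suppose $\vartheta\mapsto f_\vartheta$ is one-to-one and its partial derivatives are linearly independent functions at each $\vartheta$. Then (C2) holds for every $\gamma\in(0,\delta)$.*

*(b) Let $\delta=0$. Suppose there are $c_1,\dots,c_4>0$ and $q\in[1,2)$ such that, uniformly in the parameters and for large $T$,*
$$\int_{|\omega|\le T}\Big(\frac{f'-f}{f'+f}\Big)^2d\omega\ge c_1T^{c_2}|\vartheta-\vartheta'|^{c_3}-c_4,\tag{2.2}$$
$$\int|f'/f-1|^q\,d\omega\le c_4\quad\text{whenever }\vartheta=\vartheta'.\tag{2.3}$$
*Then (C2) and (C3) hold.*

On a growing domain, then, the ordinary identifiability conditions suffice for any family satisfying (F). Part (a) yields consistency for $\xi<\delta$ and asymptotic normality for $\xi<\delta/2$. These are the thresholds found in [5] for the least well determined OU parameter. Within its own model, [5] gives more: explicit variances at every parameter value, and weaker trend conditions for the other two parameters.

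On a fixed domain, the next corollary covers ML estimation of the non-leading coefficients considered in [4], provided none has the critical relative order $d/2$. The exponents may be unknown as well.

**Corollary 2.1.** *Assume (F) and (D) with $\delta=0$. Suppose that, uniformly as $|\omega|\to\infty$,*
$$f(\omega)=|\omega|^{-\nu}\Big\{\sum_{j=0}^Jf_j(\omega/|\omega|)\,|\omega|^{-\nu_j}+O(|\omega|^{-\nu_*})\Big\},\qquad\nu_*>d/2,$$
*where $\nu$, $\nu_j$ and $f_j$ depend on $\vartheta$ only. Suppose that $\nu_0=0$, that the $\nu_j$ range over disjoint compact subintervals of $[0,d/2)$, that the $f_j$ are uniformly bounded, and that $f_0\ge c>0$. Suppose finally that, for some $k>0$ and with norms in $L^2$ of the unit sphere,*
$$|\nu-\nu'|+\sum_j\big(\|f_j-f_j'\|+\|f_j'\|\,|\nu_j-\nu_j'|\big)\ge c|\vartheta-\vartheta'|^k.\tag{2.4}$$
*Then (C1)–(C3) hold.*

For example, take $d\le3$ and the sum of Matérn densities $\sum_jf_j\,(\lambda_j^2+|\omega|^2)^{-(\nu+\nu_j)/2}$, with $\nu>d$, $\nu_0=0$ and positive constants $f_j,\lambda_j$, all unknown. Let the $\nu_j$ range over disjoint compact intervals that avoid $d/2$. Then $\vartheta$ consists of $\nu$ and the parameters $f_j,\nu_j$ of the components with $\nu_j<d/2$, and everything else goes into $\lambda$.

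Our second example is an infinite-dimensional OU process, whose spectral density has no isotropic power-law tail. For moment estimation in such equations from exact gridded data, see Hildebrandt and Trabs [11].

**Corollary 2.2.** *Let $\eta(y,t)$, $(y,t)\in\mathbb R^2$, be the stationary solution of*
$$\partial_t\eta=\vartheta_2\,\partial_y^2\eta-\vartheta_3\,\partial_y\eta-\lambda\eta+\vartheta_1^{1/2}\dot W,$$
*where $\dot W$ is space-time white noise and $\vartheta_1,\vartheta_2,\lambda$ are bounded away from zero. Under (D) with $\delta=0$, conditions (C1)–(C3) hold.*

**Remark.** The theorems also apply to restricted ML, which is ML for the contrasts orthogonal to the columns of $X$. Passing to contrasts preserves (C1) and (C3). By eigenvalue interlacing and (4.1) below, it lowers $B_n$ by at most $p_nn^{o(1)}$. So if $p_n=O(n^{\gamma'})$ with $\gamma'<\gamma$, the results hold with any smaller $\gamma$, with the information of the contrasts, and with $p_n$ deleted from $R_n$.

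## 3. Counterexamples

In the following examples $p_n=0$, and $\mu_0=0$ unless stated otherwise. The first shows that "almost every" cannot be replaced by "every" in Theorem 1.1.

**Proposition 3.1.** *Let the $Z_i$ be independent, with variance $e^\phi$ if $i$ is a perfect square and $e^{\phi^2}$ otherwise, where $\phi\in[-1,1]$. Then (C1) and (C2) hold, but (1.4) fails for $\psi(\phi)=\phi$ at $\phi_0=0$.*

The second explains why our theorems concern scalar functions and likelihood ratios. The customary vector statement can fail everywhere.

**Proposition 3.2.** *Let the $Z_i$ be independent, with variance $e^{\phi_2}$ if $i$ is a perfect cube and $e^{\phi_1+\phi_2^2}$ otherwise, where $\phi\in[-1,1]^2$. Then (C1) and (C2) hold, but $(\hat\phi-\phi_0)^\top\mathcal I_n(\phi_0)(\hat\phi-\phi_0)\to\infty$ in probability at every interior $\phi_0$.*

The third shows that the threshold $\gamma/2$ cannot be raised to a larger multiple of $\gamma$, and that (C3) cannot be weakened to $q=2$.

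**Proposition 3.3.** *In both models below, (C1) holds, (C2) holds for every $\gamma<1$, and each interior $\phi_0$ is regular at all large stages.*

*(a) If $\Sigma_n=e^\phi I$ and $|\mu_0|^2=e^{\phi_0}n^{1/2}$, then $n^{1/2}(\hat\phi-\phi_0)\xrightarrow{d}N(1,2)$.*

*(b) If $\Sigma_n=e^{\phi+\lambda/\sqrt n}I$, $\Lambda=[0,1]$, $\Lambda'=\{1\}$ and $\lambda_0=0$, then the bound in (C3) holds with $q=2$, and $n^{1/2}(\hat\phi-\phi_0)\xrightarrow{d}N(-1,2)$.*

## 4. Proofs of the theorems and corollaries

Throughout, $n$ is large, and $c,C$ are positive constants that do not depend on $n$ or on the parameters. Inequalities between symmetric matrices refer to the Loewner order.

### 4.1. Proof of Theorem 1.1

Part (ii) follows from Theorems 2.1 and 2.2. Part (i) needs three lemmas, which are also used later.

**Lemma 4.1.** *(a) Let $F$ be a smooth map from a cube of side $t$ into a normed space. Let $M_k$ bound its partial derivatives of order $k$, and let $P$ be its Taylor polynomial of degree $k-1$ at a point of the cube. For $|\alpha|<k$,*
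$$\|\partial^\alpha(F-P)\|\le Ct^{k-|\alpha|}M_k,\qquad\|\partial^\alpha F\|\le Ct^{-|\alpha|}\big(\sup\|F\|+t^kM_k\big),$$
*where $C$ depends only on $k$ and the dimension of the cube.*

*(b) For a smooth real random function $F$ on a box with bounded sides, $E\sup|F|\le C\max_\alpha\sup E|\partial^\alpha F|$, where $\alpha$ ranges over multi-indices with entries 0 or 1.*

*Proof.* The first bound in (a) is Taylor's theorem. Rescale to the unit cube and use the equivalence of norms on real polynomials of degree less than $k$. Applied to linear functionals of $P$, this gives $\|\partial^\alpha P\|\le Ct^{-|\alpha|}\sup\|P\|$, and the second bound follows. For (b), note that on an interval $\sup|F|$ is at most the average of $|F|$ plus the length times the average of $|F'|$. Apply this in each variable. ∎

Differentiating $\log x^\top\Sigma_nx$ along a segment and using (C1), we obtain
$$\Sigma_n(\theta')\le\exp\big(n^{o(1)}|\theta-\theta'|\big)\,\Sigma_n(\theta).\tag{4.1}$$
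If $l_j$ are the eigenvalues of $\Sigma^{-1}\Sigma'$, then $B_n=-\frac14\sum_j\log\{1-(l_j-1)^2/(l_j+1)^2\}$. Hence
$$4B_n(\theta,\theta')\ge\big\|(\Sigma+\Sigma')^{-1/2}(\Sigma'-\Sigma)(\Sigma+\Sigma')^{-1/2}\big\|_2^2.\tag{4.2}$$

Put $\Sigma_0=\Sigma_n(\theta_0)$, and define
$$S(\theta)=\Sigma_0^{-1/2}\Sigma_n(\theta)\Sigma_0^{-1/2},\quad Q=S^{-1},\quad S^0(\phi)=S(\phi,\lambda_0),\quad Q^0(\phi)=Q(\phi,\lambda_0),\quad\Delta=Q-Q^0.$$
Let $\beta_0$ attain the minimum in $R_n$. Write $\Sigma_0^{-1/2}(Z-X\beta_0)=\mu+z$, where $z\sim N(0,I)$ and $|\mu|^2\le R_n$. Let the columns of $\tilde X$ be an orthonormal basis for the range of $\Sigma_0^{-1/2}X$, and put $\Pi=Q-Q\tilde X(\tilde X^\top Q\tilde X)^{-1}\tilde X^\top Q$. If $\ell_*$ is the true log-density at $Z$, then
$$-2(\ell-\ell_*)=\log\det S+z^\top(Q-I)z+\mathcal T,\qquad\mathcal T=\mu^\top\Pi\mu+2\mu^\top\Pi z-z^\top(Q-\Pi)z.\tag{4.3}$$
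Give the symmetric matrices the inner product $\langle M,M'\rangle=\frac12\operatorname{tr}(MM')$, with norm $\|\cdot\|$. With $\Xi=zz^\top-I$, the variable $\langle M,\Xi\rangle$ has mean zero and variance $\|M\|^2$.

**Lemma 4.2.** *Fix $\varepsilon>0$ and let $\mathcal N=\{\theta\in\Theta:|\phi-\phi_0|_\infty\le n^{-\varepsilon}\}$. For every $\alpha$, uniformly on $\mathcal N$,*
$$\|\partial^\alpha S\|_\infty+\|\partial^\alpha Q\|_\infty=n^{o(1)},\qquad\|S^0-I\|_\infty\le n^{o(1)}|\phi-\phi_0|,\tag{4.4}$$
$$\|S-S^0\|_q+\|\partial^\alpha\Delta\|_2=n^{o(1)},\tag{4.5}$$
$$\sup_{\mathcal N}|\langle\partial^\alpha\Delta,\Xi\rangle|=O_p(n^{o(1)}),\qquad\sup_{\mathcal N}|\partial^\alpha\mathcal T|=O_p(n^{o(1)}R_n).\tag{4.6}$$

*Proof.* The bound on $S^0-I$ follows from (4.1). Condition (C3), used in both orders, then bounds $\|S\|_\infty$ and $\|Q\|_\infty$ by $n^{o(1)}$. Now (C1) and differentiation of the inverse give (4.4).

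Condition (C3) also gives $\|S-S^0\|_q=n^{o(1)}$. Since $\Delta=-Q(S-S^0)Q^0$, we have $\|\Delta\|_2=n^{o(1)}$. These bounds hold for every fixed $\varepsilon$, and all derivatives of $\Delta$ have norm $O(n)$. Apply Lemma 4.1(a) on cubes in $\Theta$ of side $n^{-\varepsilon'}$, with $\varepsilon'<\varepsilon$ and $k>|\alpha|+1/\varepsilon'$. This yields $\|\partial^\alpha\Delta\|_2\le n^{|\alpha|\varepsilon'+o(1)}$. As $\varepsilon'$ is arbitrary, (4.5) follows.

Each derivative of $Q-\Pi$ is a sum of boundedly many matrices of rank at most $p_n$ and operator norm $n^{o(1)}$. Thus $E|\partial^\alpha\mathcal T|\le n^{o(1)}R_n$. Lemma 4.1(b) gives both parts of (4.6). ∎

**Lemma 4.3.** $B_n(\hat\theta,\theta_0)=O_p(n^{o(1)}R_n)$.

*Proof.* For a positive definite $\Gamma$, let $\ell[\Gamma]$ be (1.2) with $\Gamma$ in place of $\Sigma_n(\theta)$, and let $B[\Gamma]$ be (1.3) for the pair $\Gamma,\Sigma_0$. Form $Q$ and $\Pi$ from $\Gamma$. Completing the square,
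$$Ee^{(\ell[\Gamma]-\ell_*)/2}=\frac{(\det Q)^{1/4}}{(2\pi)^{n/2}}\int e^{-y^\top\Pi y/4-|y-\mu|^2/4}dy\le\frac{(\det Q)^{1/4}}{\det\{(I+\Pi)/2\}^{1/2}}.$$
Since $\Pi\ge0$ and $Q-\Pi$ is nonnegative of rank $p_n$, we have $\det(I+\Pi)\ge(1+\|Q\|_\infty)^{-p_n}\det(I+Q)$. The expectation is therefore at most $e^{-B[\Gamma]}(1+\|Q\|_\infty)^{p_n/2}$.

Take an $n^{-2}$-net of $\Theta$ with $O(n^C)$ points $\theta_k$, and put $\Gamma_k=e^{1/n}\Sigma_n(\theta_k)$. By (4.1), $\log(1+\|Q\|_\infty)=n^{o(1)}$ for these matrices. Markov's inequality and a union bound show that, with probability tending to one,
$$\ell[\Gamma_k]-\ell_*\le-2B[\Gamma_k]+n^{o(1)}p_n+\log^2n\quad\text{for all }k.$$
Each $\theta$ satisfies $e^{-2/n}\Gamma_k\le\Sigma_n(\theta)\le\Gamma_k$ for some $k$. Then $\ell(\theta)\le\ell[\Gamma_k]+1$ and $B_n(\theta,\theta_0)\le B[\Gamma_k]+1/2$. So, on the same event,
$$\ell(\hat\theta)-\ell_*\le-2B_n(\hat\theta,\theta_0)+n^{o(1)}R_n.$$

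For a lower bound, evaluate (4.3) at $(\phi_0,\lambda_1)$ with $\lambda_1\in\Lambda'$. There $Q-I=\Delta$, and the right side equals $\log\det S+\operatorname{tr}\Delta+2\langle\Delta,\Xi\rangle+\mathcal T$. By (4.4), $\log\det S+\operatorname{tr}\Delta\le n^{o(1)}\|\Delta\|_2^2$. Lemma 4.2 therefore gives $\ell(\hat\theta)-\ell_*\ge-O_p(n^{o(1)}R_n)$. Combining the two bounds proves the lemma. ∎

If $\xi<\gamma$, Lemma 4.3 gives $B_n(\hat\theta,\theta_0)<n^\gamma$ with probability tending to one. Part (i) of Theorem 1.1 now follows from (C2). ∎

### 4.2. Proof of Theorem 2.1

We need two more lemmas. The first constructs coordinates in which the model is nearly flat. The second expands the score in these coordinates.

Let $\mathcal H$ be the orthogonal sum of the symmetric matrices and $\mathbb R^r$, and identify a matrix $M$ with $(M,0)$. Define
$$\Psi(\phi)=\big(I-Q^0(\phi),\ \phi-\phi_0\big)\in\mathcal H,\qquad G(\phi)=\big(\langle\partial_i\Psi,\partial_j\Psi\rangle\big)_{i,j\le r}.$$
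The second component ensures that $G\ge I$. We have $u^\top\mathcal I_nu=\frac12\operatorname{tr}\{(S\,\partial_uQ)^2\}$, where $\partial_u$ is the derivative in the direction $u\in\mathbb R^r$. Hence (4.4) gives
$$G=(1+o(1))J_n\quad\text{uniformly for }|\phi-\phi_0|=O(n^{-b/2}),\tag{4.7}$$
in the Loewner sense, with equality at $\phi_0$.

For $\mathbf j\subset\{1,\dots,r\}$, let $W_{\mathbf j}=\bigwedge_{i\in\mathbf j}\partial_i\Psi$, an element of an exterior power of $\mathcal H$. Its squared norm is the corresponding principal minor of $G$. Put $U=\sum_i(-1)^i\partial_i\psi\,W_{\{1,\dots,r\}\setminus\{i\}}$, so that $\|U\|^2=\det G\cdot\nabla\psi^\top G^{-1}\nabla\psi\ge c$. On the region in (4.7),
$$\sum_{|\mathbf j|=j}\|W_{\mathbf j}\|^2=(1+o(1))\,m_{j,n}\quad(1\le j\le r),\qquad\|U\|^2=(1+o(1))\,m_{0,n},\tag{4.8}$$
and every derivative of $W_{\mathbf j}$ and of $U$ has norm $O(n^r)$. None of this uses regularity.

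From now on $\phi_0$ is regular. Put $\mathcal B=\{|\phi-\phi_0|\le n^{-b}\log n\}$ and $\kappa_n=n^{-b/4}\log n$. Order the coordinates greedily, so that at $\phi_0$ the vector $\partial_j\Psi$ is, among those not yet chosen, the farthest from the span of its predecessors. Call that distance $\sigma_j$. Then $\sigma_1\ge\dots\ge\sigma_r\ge1$. Let $e_1,\dots,e_r$ be the Gram–Schmidt basis obtained from these vectors, and define
$$h_i=\langle e_i,\Psi\rangle,\qquad H=(\partial_kh_i)_{i,k},\qquad g=H^{-\top}\nabla\psi,\qquad g_0=g(\phi_0).$$
Let $t_i(\phi)=\sum_k(H^{-1})_{ki}\,\partial_k\Psi$. This is the tangent vector at $\phi$ with $\langle t_i,e_k\rangle=\delta_{ik}$.

**Lemma 4.4.** *(a) On $\mathcal B$, $H$ is invertible and*
$$\|H^{-1}\|_\infty\le C/\sigma_r,\qquad\|t_i-e_i\|\le C\kappa_n,\qquad|g-g_0|\le C\kappa_n|g_0|.$$

*(b) $\sigma_r\ge cn^{\gamma/2+b}$.*

*(c) For $|x|\le\sigma_rn^{-b}$, let $\phi_x$ be the value at time 1 of the solution of $\dot\phi=H(\phi)^{-1}x$ started at $\phi_0$. Then $h(\phi_x)=x$, $|\phi_x-\phi_0|\le C|x|/\sigma_r$, and*
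$$\Big\|\Psi(\phi_x)-\sum_ix_ie_i\Big\|\le C\kappa_n|x|,\qquad|\psi(\phi_x)-\psi(\phi_0)-g_0^\top x|\le C\kappa_n|g_0||x|.$$

*(d) If $|\phi-\phi_0|\le n^{-b}$ and $|h(\phi)|\le\sigma_rn^{-b}$, then $\phi=\phi_{h(\phi)}$.*

*Proof.* (a) Put $w_j=\sigma_1\cdots\sigma_j$ and $w_0=1$. The matrix $H(\phi_0)$ is upper triangular with diagonal $\sigma_1,\dots,\sigma_r$. By the greedy choice, its $i$th row is bounded by $\sigma_i$. Hence $\|W_{\mathbf j}(\phi_0)\|\le Cw_j$ for $|\mathbf j|=j$, while $W_{\{1,\dots,j\}}(\phi_0)=w_j\,e_1\wedge\dots\wedge e_j$.

By regularity and (4.8), $\|W_{\mathbf j}\|\le Cn^{b/4}w_j$ on the cube of radius $n^{-b/2}$. Lemma 4.1(a), with $k>1+2r/b$, bounds the first derivatives of $W_{\mathbf j}$ there by $Cn^{3b/4}w_j$. The same argument applies to $U$. So, on $\mathcal B$,
$$\|W_{\mathbf j}-W_{\mathbf j}(\phi_0)\|\le C\kappa_nw_j,\qquad\|U-U(\phi_0)\|\le C\kappa_n\|U(\phi_0)\|.\tag{4.9}$$
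The minors of $H$ are inner products of the $W_{\mathbf j}$ with wedge products of the $e_i$. Thus, on $\mathcal B$,
$$\text{every }j\times j\text{ minor of }H\text{ is }O(w_j),\text{ and the leading one is }w_j\{1+O(\kappa_n)\}.\tag{4.10}$$
Cramer's rule gives $\|H^{-1}\|_\infty\le Cw_{r-1}/w_r=C/\sigma_r$.

Next, $t_1\wedge\dots\wedge t_r=W_{\{1,\dots,r\}}/\det H$, which is within $C\kappa_n$ of $e_1\wedge\dots\wedge e_r$. Each $t_i-e_i$ is orthogonal to all the $e_k$. Expand the wedge product. The term containing $t_i-e_i$ and all $e_k$ with $k\ne i$ is orthogonal to every other term, and its norm is $\|t_i-e_i\|$. Hence $\|t_i-e_i\|\le C\kappa_n$.

Finally, Cramer's rule gives $g_i=\pm\langle U,\bigwedge_{k\ne i}e_k\rangle/\det H$, and $|g_0|=\|U(\phi_0)\|/w_r$. The bound on $g-g_0$ follows from (4.9) and (4.10).

(b) For $1\le j\le r$, let $V_j$ be the vector field on $\mathcal B$ whose $j$th coordinate is 1, whose later coordinates vanish, and which satisfies $V_j^\top\nabla h_i=0$ for $i<j$. By (4.10) and Cramer's rule, $V_j$ is well defined and smooth, $|V_j|\le C$, and
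$$V_j^\top\nabla h_j=\{1+O(\kappa_n)\}\,w_j/w_{j-1}=\{1+o(1)\}\,\sigma_j>0.\tag{4.11}$$
Follow $V_r$ from $\phi_0$ for time $n^{-b}$. The path stays in $\mathcal B$, and the velocity of $\Psi$ along it is $(V_r^\top\nabla h_r)\,t_r$. The endpoint therefore satisfies $\|\Psi(\phi)\|\le2\sigma_rn^{-b}$ and $|\phi-\phi_0|\ge n^{-b}$. There the eigenvalues of $Q^0$ are $1+o(1)$, so $B_n((\phi,\lambda_0),\theta_0)\le C\|\Psi(\phi)\|^2$. Condition (C2) gives $n^\gamma\le C\sigma_r^2n^{-2b}$.

(c) The speed of the solution is at most $C|x|/\sigma_r\le Cn^{-b}$, so it stays in $\mathcal B$. The velocities of $h$, $\Psi$ and $\psi$ along it are $x$, $\sum_ix_it_i$ and $g^\top x$. Integrate and use (a).

(d) We first prove the following statement by induction on $j$. For any fixed $C$ and all large $n$, $\phi_0$ is the only point within distance $Cn^{-b}$ of $\phi_0$ at which $h_1=\dots=h_j=0$ and whose last $r-j$ coordinates equal those of $\phi_0$.

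This is trivial for $j=0$. Given such a point for some $j\ge1$, follow $V_j$ or $-V_j$ until the $j$th coordinate equals that of $\phi_0$. The path has length $O(n^{-b})$, and it changes neither $h_1,\dots,h_{j-1}$ nor the last $r-j$ coordinates. By the induction hypothesis it ends at $\phi_0$. But $h_j$ vanishes at both ends and is strictly monotone along the path by (4.11). So the path has length zero, and the induction is complete.

Now let $\phi$ be as in (d), and put $x=h(\phi)$. Follow the field $-H^{-1}x$ from $\phi$ for unit time. The endpoint is a zero of $h$ within $O(n^{-b})$ of $\phi_0$, so it is $\phi_0$ by the case $j=r$. Reversing time gives $\phi=\phi_x$. ∎

Put $\zeta_i=\langle e_i,\Xi\rangle$ and $\zeta=(\zeta_1,\dots,\zeta_r)^\top$.

**Lemma 4.5.** *We have $\zeta\xrightarrow{d}N(0,I)$. Uniformly in $|x|\le\sigma_rn^{-b}$ and $\lambda\in\Lambda$,*
$$H(\phi_x)^{-\top}\nabla_\phi\ell(\phi_x,\lambda)=\zeta-x+O(\kappa_n|x|)+o_p\big(1+R_nn^{-\gamma/2}\big).\tag{4.12}$$

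*Proof.* Let $u$ be the $i$th column of $H(\phi_x)^{-1}$, so that $|u|\le C/\sigma_r$. Then $t_i=(M_i,u)$, where $M_i=-\partial_uQ^0$. By (4.4), (4.5) and Lemma 4.4,
$$\|M_i\|\le C,\qquad\|M_i\|_\infty+\|\partial_u\Delta\|_2\le n^{o(1)}/\sigma_r.\tag{4.13}$$
At $x=0$, the $M_i$ are asymptotically orthonormal and their operator norms tend to zero. Any fixed linear combination of the $\zeta_i$ is thus a weighted sum of independent centered $\chi_1^2$ variables with uniformly small weights. Lyapunov's theorem gives the first assertion.

Differentiating (4.3), we find
$$\partial_u\ell=\langle M_i-\partial_u\Delta,\ \Xi-(S-I)\rangle-\tfrac12\partial_u\mathcal T.$$
By (4.6) and Lemma 4.4(b), $\langle\partial_u\Delta,\Xi\rangle$ and $\partial_u\mathcal T$ are uniformly $o_p(R_nn^{-\gamma/2})$.

We next treat $\langle M_i,\Xi\rangle$. Let $\mathcal V$ be the span of the Taylor coefficients of $Q^0$ at $\phi_0$ of order less than $k$. For a sufficiently large fixed $k$, Lemma 4.1(a) shows that all first derivatives of $Q^0$ on $\mathcal B$ lie within $O(n^{-2})$ of $\mathcal V$. So does $M_i(\phi_x)-M_i(\phi_0)$, whose norm is $O(\kappa_n)$. The space $\mathcal V$ is nonrandom and has bounded dimension, so the projection of $\Xi$ onto it is $O_p(1)$. Also $\|\Xi\|=O_p(n)$. Therefore, uniformly in $x$,
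$$\langle M_i,\Xi\rangle=\zeta_i+O_p(\kappa_n+n^{-1}).$$

The remaining terms are nonrandom. Decompose
$$S-I=(I-Q^0)+(S^0-I)(I-Q^0)+(S-S^0).$$
By Lemma 4.4,
$$\langle M_i,I-Q^0\rangle=\langle t_i,\Psi\rangle-u^\top(\phi_x-\phi_0)=x_i+O(\kappa_n|x|)+o(1).$$
The second summand has norm $O(\kappa_n|x|)$ by (4.4). For the third, let $q'>2$ be conjugate to $q$. Hölder's inequality, (4.5) and (4.13) give
$$|\langle M_i,S-S^0\rangle|\le\|M_i\|_2^{2/q'}\|M_i\|_\infty^{1-2/q'}\|S-S^0\|_q\to0.$$
Finally, $|\langle\partial_u\Delta,S-I\rangle|\le n^{o(1)}(1+|x|)/\sigma_r=O(\kappa_n|x|)+o(1)$. Adding these estimates proves (4.12). ∎

We now prove the theorem. Lemma 4.3 and (C2) give $|\hat\phi-\phi_0|<n^{-b}$ with probability tending to one. On this event, (4.2) and (4.4) give $\|I-Q(\hat\theta)\|_2^2\le n^{o(1)}B_n(\hat\theta,\theta_0)$. Using (4.5) and Lemma 4.3, we obtain
$$\|\Psi(\hat\phi)\|=O_p(n^{\xi/2+o(1)})=o_p(\sigma_rn^{-b}).$$
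By Lemma 4.4(d), $\hat\phi=\phi_{\hat x}$ with $\hat x=h(\hat\phi)$, with probability tending to one. This point is interior to $\Phi$, so $\nabla_\phi\ell(\hat\theta)=0$. Then (4.12) yields
$$\hat x=\zeta+o_p(1+n^{\xi-\gamma/2}).$$

At $\phi_0$ we have $J_n=H^\top H$, whose smallest eigenvalue tends to infinity. Hence $|g_0|^2=\nabla\psi^\top J_n^{-1}\nabla\psi=(1+o(1))v_n$. Part (i) follows from Lemma 4.4(c).

Let $\xi\le\gamma/2$. Then $\psi(\hat\phi)-\psi(\phi_0)=g_0^\top\zeta+o_p(v_n^{1/2})$, which gives the first part of (1.4). Since $\dot\ell_n=H(\phi_0)^\top\zeta$, we have $g_0^\top\zeta=\nabla\psi^\top J_n^{-1}\dot\ell_n$. Replacing $J_n$ by $\mathcal I_n$ changes this by a centered variable of variance at most $\|\mathcal I_n^{-1}\|_\infty^2v_n=o(v_n)$. This proves (2.1).

For the second part of (1.4), take $(\phi,\lambda)\in\mathcal B\times\Lambda$. The Gram matrix of the $t_i$ is $H^{-\top}GH^{-1}$, so $G=(1+o(1))H^\top H$. Let $u^\top Gu=1$ and $M=\partial_uQ$. Then $|u|\le C/\sigma_r$, $\|M\|=1+o(1)$ and $\|M\|_\infty\le n^{o(1)}/\sigma_r$. Therefore
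$$|\operatorname{tr}\{(SM)^2\}-\operatorname{tr}\{(S^0M)^2\}|\le C\|S-S^0\|_2\|M\|_\infty+\|S-S^0\|_2^2\|M\|_\infty^2\to0.$$
It follows that $\mathcal I_n(\phi,\lambda)=(1+o(1))H^\top H$. Thus $v_n(\phi,\lambda)=(1+o(1))|g(\phi)|^2=(1+o(1))v_n$ uniformly, as required.

Integrating (4.12) along the path $t\mapsto\phi_{tx}$ gives
$$\ell(\phi_x,\lambda)-\ell(\phi_0,\lambda)=x^\top\zeta-\tfrac12|x|^2+o_p(1),\tag{4.14}$$
uniformly in $\lambda$ and in bounded $x$. Taking $(x,\lambda)=(\hat x,\hat\lambda)$ bounds the statistic in (1.5) above by $|\zeta|^2+o_p(1)$. Taking $x=\zeta$, with $\lambda$ a maximizer of $\ell(\phi_0,\cdot)$ on $\Lambda'$, gives the matching lower bound. This proves (1.5).

For (iii), consider the model with known $\mu_0$ and $\lambda_0$, in which $\mathcal T=0$. There (4.14) says that the family $t\mapsto\phi_{tg_0/|g_0|}$ is locally asymptotically normal with unit information. By Lemma 4.4(c), $v_n^{-1/2}\{\psi(\phi_{tg_0/|g_0|})-\psi(\phi_0)\}\to t$, and for fixed $t$ these points lie within $n^{-b}$ of $\phi_0$. The Hájek–Le Cam theorem [21, Theorem 3.11.5] states that the local asymptotic minimax risk for such a parameter is at least that of the observation in the limiting $N(t,1)$ experiment. This is (iii). ∎

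### 4.3. Proof of Theorem 2.2

We use the inequality of Brudnyi and Ganzburg [3]. If $P$ is a real polynomial of degree at most $k$ on a convex body $\mathcal C\subset\mathbb R^r$ and $E\subset\mathcal C$ has positive measure $|E|$, then
$$\sup_{\mathcal C}|P|\le(4r|\mathcal C|/|E|)^k\sup_E|P|.$$

Let $n_0$ be a power of two and let $n_0\le n<2n_0$. Cover $\Phi$ by a grid of cubes of side $n_0^{-b/2}$. For a grid cube $\mathcal C$, let $\mathcal C^*$ be the concentric cube of three times the side. The cubes with $\mathcal C^*\not\subset\Phi$ have total measure $O(n_0^{-b/2})$, and we discard them.

For any other cube, carry out the construction preceding (4.8) with $\phi_0$ replaced by the center of the cube. Fix $j$. Let $F=(W_{\mathbf j})_{|\mathbf j|=j}$ if $j\ge1$, and $F=U$ if $j=0$. On $\mathcal C^*$ we have $\|F\|^2=(1+o(1))m_{j,n}$ and $\|F\|\ge c$. For a fixed $k>2r/b$, Lemma 4.1(a) gives a polynomial $P$ of degree less than $k$ with $\sup\|F-P\|=o(1)$. So $m_{j,n}$ is within a factor $1+o(1)$ of the real polynomial $\|P\|^2$, whose degree is at most $2k$. Writing $\bar m_n=\sup_{\mathcal C^*}m_{j,n}$, we conclude that
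$$\big|\{\phi\in\mathcal C^*:m_{j,n}(\phi)<2n_0^{-b/2}\bar m_n\}\big|\le Cn_0^{-b/(4k)}|\mathcal C^*|.\tag{4.15}$$
A point of $\mathcal C$ that avoids these sets for all $j$ is regular at stage $n$. Summing over cubes proves the first assertion.

Suppose the samples are nested. Then $\mathcal I_n$ increases with $n$, and so does each $m_{j,n}$. For $j\ge1$ this follows from the monotonicity of eigenvalues. For $j=0$, note that $m_{0,n}$ is $|\nabla\psi|^2$ times the determinant of $J_n$ compressed to the orthogonal complement of $\nabla\psi$.

Since $c\le\bar m_n\le Cn^{2r}$, we can select $O(\log n_0)$ indices in $[n_0,2n_0)$ such that every $n$ in this range has a selected $n'\le n$ with $\bar m_n\le2\bar m_{n'}$. If $\phi_0\in\mathcal C$ avoids the set in (4.15) for every selected index, then
$$m_{j,n}(\phi_0)\ge m_{j,n'}(\phi_0)\ge2n_0^{-b/2}\bar m_{n'}\ge n^{-b/2}\bar m_n.$$
Thus the points that fail to be regular at some stage in $[n_0,2n_0)$ have measure $O(n_0^{-b/(4k)}\log n_0)$. This is summable over powers of two, and the Borel–Cantelli lemma completes the proof. ∎

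### 4.4. Proof of Theorem 2.3

For a function $\chi$, put $\hat\chi(\omega)=(2\pi)^{-d}\int\chi(s)e^{-i\omega^\top s}ds$. For $x\in\mathbb C^n$, put $\hat x(\omega)=\sum_jx_je^{-i\omega^\top s_j}$, so that $x^*\Sigma x=\int|\hat x|^2f+\tau^2|x|^2$. Here $\tau^2=0$ if there is no measurement error. Condition (F) has two consequences:
$$f(\omega+v)\le C(1+|v|)^Cf(\omega),\tag{4.16}$$
$$|K(s)-K(s')|\le C|s-s'|^a(1+|s|)^{-d-1}\qquad(|s-s'|\le1).\tag{4.17}$$
For (4.16), use the bound on $\nabla\log f$ when $|v|\le(1+|\omega|)^a/2$, and the upper and lower bounds on $f$ otherwise. For (4.17), observe that $(1+|s|^2)^dK(s)$ is the Fourier integral of a function dominated by $Cf$. It is therefore bounded and Hölder continuous of order $a$.

*Proof of (C1).* We first show that $\Sigma\ge cn^{-A^2}I$. This is clear when there is measurement error. Otherwise we use a standard device (see [22, Chapter 12]). Take a smooth $\chi$ supported in the open unit ball with $\chi(0)=1$. Then
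$$|x|^2=\sum_{j,k}x_j\bar x_k\,\chi(n^A(s_j-s_k))\le\int|\hat x|^2n^{-Ad}|\hat\chi(n^{-A}\omega)|\,d\omega\le Cn^{A^2}\int|\hat x|^2f.$$
Next, split $\int|\hat x|^2|\partial_\theta^\alpha f|$ at $|\omega|=n^k$ and use $|\hat x|^2\le n|x|^2$. The integral is at most
$$C(\log n)^Cx^*\Sigma x+Cn^{1-ka/2}|x|^2.$$
For large fixed $k$, the second term is $O(x^*\Sigma x)$. Also $\partial\Sigma/\partial\tau^2=I\le C\Sigma$ when there is measurement error. This proves (C1).

*Proof of (C3) in case (b).* The argument is a Schatten-norm version of the equivalence criterion of Skorokhod and Yadrenko [18]. Take a smooth compactly supported $\chi$ equal to 1 on the bounded set containing the sites. Then $\hat x=\hat x*\hat\chi$. The Cauchy–Schwarz inequality and (4.16) give
$$f(\omega)|\hat x(\omega)|^2\le C\,x^*\Sigma x.\tag{4.18}$$
Let $\phi=\phi'$. Choose a basis $x_1,\dots,x_n$ that is orthonormal for $\Sigma$ and diagonalizes $\Sigma'$. The eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I$ are $\int(f'/f-1)|\hat x_k|^2f$, and $\int|\hat x_k|^2f\le1$. By Jensen's inequality, the sum of the $q$th powers of their absolute values is at most
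$$\int|f'/f-1|^q\,f\sum_k|\hat x_k|^2\,d\omega.$$
The sum $\sum_k|\hat x_k(\omega)|^2$ is the maximum of $|\hat x(\omega)|^2$ subject to $x^*\Sigma x=1$. So (4.18) and (2.3) give (C3).

For (C2) we use localized Fourier coefficients, as do Pillai [15] and Castruccio [4]. Since any polynomial rate will do, a nearest-site approximation is accurate enough.

**Lemma 4.6.** *Fix $L>0$ and suppose $\mathcal D_n$ contains $N$ cubes of a grid of mesh $L$. Let $\chi_1,\chi_2$ be smooth real functions supported in $[0,L]^d$, and put $\rho(s)=\int\chi_1(s+t)\chi_2(t)\,dt$. If $1\le T\le n^{a^2/(d+2A)}$, then*
$$B_n(\theta,\theta')\ge cN\Big\{\int_{|\omega|\le T}\frac{|\hat\rho*(f'-f)|^2}{(f+f')^2}\,d\omega-Cn^{-a^2}\Big\}.\tag{4.19}$$
*If there is measurement error, then also*
$$B_n(\theta,\theta')\ge cNn^{a^2/2}\big(|\tau^2-\tau'^2|-Cn^{-a^2/2}\big)_+^2.\tag{4.20}$$

*Proof.* By (4.2), for any matrices $Y_1,Y_2$ of the same size with $Y_i^*(\Sigma+\Sigma')Y_i\le CI$,
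$$B_n(\theta,\theta')\ge c\sum_k\big|\{Y_1^*(\Sigma'-\Sigma)Y_2\}_{kk}\big|^2.\tag{4.21}$$

Assign each point of $\mathcal D_n$ to a nearest site. Let $\mathcal P:L^2(\mathcal D_n)\to\mathbb C^n$ integrate a function over the resulting cells, and let $\mathcal K$ be convolution with $K$ on $L^2(\mathcal D_n)$. By (4.17), the kernel of $\mathcal P^*\Sigma\mathcal P-\mathcal K$ is bounded by
$$Cn^{-a^2}(1+|s-t|)^{-d-1}+C\,1\{|s-t|\le2n^{-a}\}.$$
Schur's test gives $\|\mathcal P^*\Sigma\mathcal P-\mathcal K\|_\infty\le Cn^{-a^2}$.

Put $F=f+f'$ and fix $\omega_*\in[0,1]^d$. Let $y$ range over the lower corners of the $N$ cubes; by stationarity we may assume $y\in L\mathbb Z^d$. Let $\omega$ range over the points of $\omega_*+\mathbb Z^d$ with $|\omega|\le T$. Let $\mathcal U_i$ map a coefficient vector $x$ to the function
$$u(s)=\sum_{y,\omega}x_{y,\omega}\,F(\omega)^{-1/2}\chi_i(s-y)\,e^{i\omega^\top s}.$$
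Put $P_\omega(v)=\sum_yx_{y,\omega}e^{-i(v-\omega)^\top y}$. By (4.16), the rapid decay of $\hat\chi_i$ and the Cauchy–Schwarz inequality,
$$F(v)|\hat u(v)|^2\le C\sum_\omega|P_\omega(v)|^2(1+|v-\omega|)^{-d-1}.$$
Each $P_\omega$ is periodic. Integrating and using Parseval's identity, we get $\mathcal U_i^*(\mathcal K+\mathcal K')\mathcal U_i\le CI$. The same computation, with $F(\omega)\ge cT^{-A}$, gives $\mathcal U_i^*\mathcal U_i\le CT^AI$.

Hence $Y_i=\mathcal P\mathcal U_i$ is admissible in (4.21). The diagonal entry indexed by $(y,\omega)$ equals
$$(2\pi)^d\{\hat\rho*(f'-f)\}(\omega)/F(\omega)+O(T^An^{-a^2}).$$
Sum the squares and average over $\omega_*$. The errors contribute $O(NT^{d+2A}n^{-2a^2})=O(Nn^{-a^2})$, and (4.19) follows.

For (4.20), note that every subcube of $\mathcal D_n$ of side $6n^{-a}$ contains two sites. In each of the $N$ cubes, choose $\lfloor n^{a^2/2}\rfloor$ disjoint pairs of sites at distance $O(n^{-a})$. Let the columns of $Y_1=Y_2$ be the normalized differences within these pairs. They are orthonormal. By (4.17) and Schur's test, $\|Y_1^*\Sigma Y_1-\tau^2I\|_\infty\le Cn^{-a^2/2}$. Now apply (4.21). ∎

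*Proof of (C2).* Choose $\chi_2$ with integral 1, and $\chi_1$ equal to 1 near the support of $\chi_2$. Then $\rho=1$ near the origin. Thus $\hat\rho$ has integral 1 and all its higher moments vanish. If $|\phi-\phi'|\ge n^{-b}$, then $|\tau^2-\tau'^2|\ge n^{-b}/2$ or $|\vartheta-\vartheta'|\ge n^{-b}/2$. For fixed $L$ we can take $N\ge cn^\delta$, with $L$ small if $\delta=0$. In the first case, (4.20) gives $B_n\ge cn^{\delta+a^2/2-2b}$ for small $b$, which suffices. It remains to treat the second case.

In case (a), consider the functions $(f'-f)/|\vartheta'-\vartheta|$ for $\vartheta\ne\vartheta'$, together with the derivatives of $f$ in unit directions. They form a compact subset of $L^1(\mathbb R^d)$ that does not contain zero. Rescale $\chi_1$ and $\chi_2$ so that $\rho(s)=\rho_1(s/L)$ for a fixed $\rho_1$. As $L\to\infty$, convolution with $\hat\rho$ tends to the identity uniformly on this compact set. So there are fixed $L$ and $T$ with
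$$\int_{|\omega|\le T}|\hat\rho*(f'-f)|\,d\omega\ge c|\vartheta-\vartheta'|.$$
Since $f+f'\le2A$, (4.19) gives $B_n\ge cn^{\delta-2b}$ for small $b$. This proves (C2) for every $\gamma<\delta$.

In case (b), Taylor's theorem, the vanishing moments, (F) and (4.16) give
$$|\hat\rho*f-f|\le C_kf\,(1+|\omega|)^{-ak}\quad\text{for every }k.$$
Choose $k$ with $2ak>d$. The integral in (4.19) is then at least half the integral in (2.2), minus a constant. With $T=n^{a^2/(d+2A)}$, we obtain $B_n\ge cT^{c_2}n^{-bc_3}-C$. For small $b$ this exceeds a positive power of $n$. ∎

### 4.5. Proofs of Corollaries 2.1 and 2.2

*Proof of Corollary 2.1.* If $\vartheta=\vartheta'$, then $|f'/f-1|\le C(1+|\omega|)^{-\nu_*}$. So (2.3) holds for $q$ close to 2.

For (2.2), we integrate over the shell $T/2\le|\omega|\le T$. Let $\bar\nu<d/2$ be the largest endpoint of the intervals. Take $\varepsilon>0$ smaller than $d/2-\bar\nu$ and than the gaps between the intervals. If $|\nu-\nu'|\ge\varepsilon/2$, the integrand tends to 1 uniformly on the shell, and (2.2) is immediate.

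Otherwise put $x_j=\nu+\nu_j$ and $F_j=T^{-x_j}f_j$, and define $x_j'$ and $F_j'$ likewise. Exponents with different indices are at least $\varepsilon/2$ apart. The functions $y^{-x_j}$ and $(y^{-x_j}-y^{-x_j'})/(x_j-x_j')$, with the quotient read as a derivative when $x_j=x_j'$, are linearly independent on $[1/2,1]$. By compactness, their Gram matrix is uniformly positive definite. Hence the difference of the two truncated expansions has root mean square on the shell at least
$$c\sum_j\big(\|F_j-F_j'\|+\|F_j'\||x_j-x_j'|\big)\ge\frac c{\log T}\sum_jT^{-\max(x_j,x_j')}\big(\|f_j-f_j'\|+\|f_j'\||x_j-x_j'|\big).$$
To check this inequality, note that exchanging primed and unprimed quantities changes each summand by at most a constant factor. We may thus assume $x_j'\le x_j$, in which case
$$T^{-x_j}\|f_j-f_j'\|\le\|F_j-F_j'\|+\|F_j'\||x_j-x_j'|\log T.$$

On the shell $f+f'\le CT^{-\min(\nu,\nu')}$, and the remainders have relative size $O(T^{-\nu_*})$. Using (2.4) and $\|f_0'\|\ge c$, we find that the integral is at least
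$$cT^{d-2\bar\nu-\varepsilon}(\log T)^{-2}|\vartheta-\vartheta'|^{2k}-C.$$
Since $d-2\bar\nu-\varepsilon>0$, this gives (2.2). ∎

*Proof of Corollary 2.2.* The spectral density is $f=(2\pi)^{-2}\vartheta_1/P$, where
$$P=(\omega_2+\vartheta_3\omega_1)^2+(\lambda+\vartheta_2\omega_1^2)^2.$$
With $\varrho=1+\omega_1^2+|\omega_2|$, we have
$$P\asymp\varrho^2,\qquad|\partial_\theta^\alpha P|\le C\varrho^2,\qquad|\partial_\omega^\alpha P|\le C\varrho^{2-|\alpha|/2}.$$
Moreover $\int\varrho^{-q}d\omega<\infty$ for $q>3/2$. Hence (F) holds for any $a<1/2$. A change of $\lambda$ alone gives $|f'/f-1|\le C/\varrho$, so (2.3) holds with $q=7/4$.

Put $\omega=(\Omega x_1,\Omega^2x_2)$, where $x\in[1,2]\times[0,1]$ and $\Omega=(T/3)^{1/2}$. Then
$$\Omega^{-4}P/\vartheta_1=\vartheta_1^{-1}\big(x_2^2+\vartheta_2^2x_1^4+2\vartheta_3x_1x_2/\Omega\big)+O(\Omega^{-2}).$$
The three monomials are linearly independent, and $\vartheta\mapsto(1,\vartheta_2^2,\vartheta_3)/\vartheta_1$ is bi-Lipschitz. The integrand in (2.2) is unchanged when both densities are replaced by their reciprocals. So the integral is at least
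$$\Omega^3\big(c\,\Omega^{-2}|\vartheta-\vartheta'|^2-C\Omega^{-4}\big),$$
which proves (2.2). ∎

### 4.6. Proofs of Propositions 3.1–3.3

In all three propositions $\Sigma_n$ is diagonal, so (C1) is immediate and (C2) follows from (4.2). In the first two, let $n_1$ and $n_2$ be the sizes of the larger and the smaller group, and let $\bar Z_1$ and $\bar Z_2$ be the means of the $Z_i^2$ in these groups.

*Proof of Proposition 3.1.* We have $2\ell(0)-2\ell(\phi)=n_1G_1(\phi^2)+n_2G_2(\phi)$, where $G_j(x)=x+\bar Z_j(e^{-x}-1)$. If $\bar Z_j\ge1/2$ and $|x|\le1$, then $G_j(x)\ge x^2/8-|\bar Z_j-1||x|$. Put $Y_j=n_j^{1/2}(\bar Z_j-1)$, so that $Y\xrightarrow{d}N(0,2I_2)$. The inequality $\ell(\hat\phi)\ge\ell(0)$ forces $n_1^{1/2}\hat\phi^2\le8|Y|$ with probability tending to one. Since $\mathcal I_n(0)\sim n_1^{1/2}/2$,
$$\limsup_{n\to\infty}P\big(\mathcal I_n(0)^{1/2}|\hat\phi|>t\big)\le e^{-t^4/64}.$$
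For large $t$, this is incompatible with a standard normal limit. ∎

*Proof of Proposition 3.2.* With probability tending to one, $\hat\phi_2=\log\bar Z_2$ and $\hat\phi_1+\hat\phi_2^2=\log\bar Z_1$. With $u=\hat\phi-\phi_0$, it follows that $u_1+2\phi_{0,2}u_2=-u_2^2+O_p(n^{-1/2})$ and $n^{1/3}u_2^2\xrightarrow{d}2\chi_1^2$. Therefore
$$u^\top\mathcal I_n(\phi_0)u\ge\tfrac12n_1(u_1+2\phi_{0,2}u_2)^2\to\infty\quad\text{in probability}.\qquad∎$$

*Proof of Proposition 3.3.* The information is the constant $n/2$, so interior points are regular. With probability tending to one, $\hat\phi=\log(|Z|^2/n)$ in (a) and $\hat\phi=\log(|Z|^2/n)-n^{-1/2}$ in (b). Both limits follow from the central limit theorem. In (b), $\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_2=O(1)$ when $\phi=\phi'$. ∎

## References

[1] Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. *Econometrica* **84** 1249–1264.

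[2] Bachoc, F. (2014). Asymptotic analysis of the role of spatial sampling for covariance parameter estimation of Gaussian processes. *J. Multivariate Anal.* **125** 1–35.

[3] Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Math. USSR-Izv.* **7** 345–356.

[4] Castruccio, S. (2026). A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.

[5] Chang, C.-H., Huang, H.-C. and Ing, C.-K. (2017). Mixed domain asymptotics for a stochastic process model with time trend and measurement error. *Bernoulli* **23** 159–190.

[6] Chen, H.-S., Simpson, D. G. and Ying, Z. (2000). Infill asymptotics for a stochastic process model with measurement error. *Statist. Sinica* **10** 141–156.

[7] Chong, C. H. and Mies, F. (2025). Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229.

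[8] Du, J., Zhang, H. and Mandrekar, V. S. (2009). Fixed-domain asymptotic properties of tapered maximum likelihood estimators. *Ann. Statist.* **37** 3330–3361.

[9] Efron, B. (1975). Defining the curvature of a statistical problem (with applications to second order efficiency). *Ann. Statist.* **3** 1189–1242.

[10] Gale, D. and Nikaido, H. (1965). The Jacobian matrix and global univalence of mappings. *Math. Ann.* **159** 81–93.

[11] Hildebrandt, F. and Trabs, M. (2021). Parameter estimation for SPDEs based on discrete observations in time and space. *Electron. J. Stat.* **15** 2716–2776.

[12] Kaufman, C. G. and Shaby, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100** 473–484.

[13] Le Cam, L. and Yang, G. L. (2000). *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed. Springer, New York.

[14] Mardia, K. V. and Marshall, R. J. (1984). Maximum likelihood estimation of models for residual covariance in spatial regression. *Biometrika* **71** 135–146.

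[15] Pillai, N. S. (2026). Microergodicity implies orthogonality of Matérn fields on bounded domains in $\mathbb R^4$. arXiv:2603.23959.

[16] Qaqish, A., Banerjee, S. and Li, D. (2026). Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with an RBF kernel. arXiv:2610.10080.

[17] Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

[18] Skorokhod, A. V. and Yadrenko, M. I. (1973). On absolute continuity of measures corresponding to homogeneous Gaussian fields. *Theory Probab. Appl.* **18** 27–40.

[19] Sweeting, T. J. (1980). Uniform asymptotic normality of the maximum likelihood estimator. *Ann. Statist.* **8** 1375–1381.

[20] Tang, W., Zhang, L. and Banerjee, S. (2021). On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Stat. Soc. Ser. B* **83** 1044–1070.

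[21] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[22] Wendland, H. (2005). *Scattered Data Approximation*. Cambridge Univ. Press, Cambridge.

[23] Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23** 339–362.

[24] Ying, Z. (1991). Asymptotic properties of a maximum likelihood estimator with data from a Gaussian process. *J. Multivariate Anal.* **36** 280–296.

[25] Yomdin, Y. (1987). Volume growth and entropy. *Israel J. Math.* **57** 285–300.

[26] Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* **99** 250–261.
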